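# Propagation of chaos for genetic algorithms without couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghi showed that a genetic algorithm with selection, crossover and mutation approximates a Boltzmann-type equation at the rate of independent sampling, plus the time step. His proof uses a measurable choice of optimal transport plans, an auxiliary particle system and an intermediate Euler scheme. We give a proof that uses none of these. It consists of one elementary inequality for product measures and one recursion. It also gives a comparison with independent sampling that has explicit, dimension-free constants and needs no moment assumption. We correct two boundary cases of the original statement and show that both corrections are necessary.

## 1. Setting and results

### 1.1 The model

Let $F:\mathbb R^d\to[\underline F,\overline F]$ be Lipschitz, with $\underline F>0$. Let $\sigma\ge0$, and let $(\gamma,\xi)$ be a random element of $[0,1]^d\times\mathbb R^d$. In [1], $\gamma$ is uniform and $\xi$ is an independent standard Gaussian. We allow any joint law.

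For a probability measure $\mu$ on $\mathbb R^d$, write $\langle\phi,\mu\rangle=\int\phi\,d\mu$ and $M_q(\mu)=\int|x|^q\,d\mu$. Define
$$
S\mu=\frac{F\mu}{\langle F,\mu\rangle},\qquad
Q\mu=\operatorname{Law}\big((1-\gamma)\odot Y+\gamma\odot Y'+\sigma\xi\big).
$$
Here $Y,Y'\sim S\mu$ and $(\gamma,\xi)$ are independent, and $\odot$ is the componentwise product. Thus $Q\mu$ is the gain operator $Q^+(\mu,\mu)$ of [1].

Fix $N\ge1$ and $\tau\in(0,1]$. For $x\in(\mathbb R^d)^N$, put $m(x)=\frac1N\sum_i\delta_{x^i}$. The genetic algorithm starts from $X_0\sim f_0^{\otimes N}$. At each step each particle is replaced, independently and with probability $\tau$, by an offspring of two parents selected in proportion to their fitness. That is,
$$
\operatorname{Law}(X_{n+1}\mid X_n=x)=\bigotimes_{i=1}^N\big((1-\tau)\delta_{x^i}+\tau\,Qm(x)\big).\tag{1}
$$

A solution of $\partial_tf=Qf-f$ on $[0,T]$ is a weakly continuous curve $(f_t)$ of probability measures such that
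$$
\langle\phi,f_t-f_s\rangle=\int_s^t\langle\phi,Qf_u-f_u\rangle\,du
\qquad\text{for all }\phi\in C_b(\mathbb R^d),\ 0\le s\le t\le T.\tag{2}
$$
This is the weak formulation in the integrated form used in [1, §3.4].

Errors are measured in the bounded Lipschitz norm
$$
\|\mu\|=\sup\{\langle\phi,\mu\rangle:\ \operatorname{Lip}\phi\le1,\ |\phi|\le\tfrac12\}.
$$
The error of the algorithm and the error of independent sampling are, respectively,
$$
e_n=\mathbb E\|m(X_n)-f_{n\tau}\|,\qquad
\eta_N(\mu)=\int\|m(x)-\mu\|\,\mu^{\otimes N}(dx).
$$
The target rate is
$$
\varepsilon(N)=\begin{cases}N^{-1/2},&d=1,\\ N^{-1/2}\log(1+N),&d=2,\\ N^{-1/d},&d\ge3.\end{cases}
$$

### 1.2 Previous results

Borghi [1, Theorem 1.3] considers a solution $f\in C([0,T],\mathcal P_q)$, meaning one that has finite $q$-th moments and is continuous in the Wasserstein distance $W_q$. He assumes $q>2$ if $d\le2$, and $q\ge d/(d-1)$ if $d\ge3$. His theorem states that
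$$
\max_{n\tau\le T}e_n\le CTe^{C'T}\big(\varepsilon(N)+\tau\big).\tag{B}
$$
The constant $C'$ depends on $\operatorname{Lip}F,\underline F,\overline F,q$. The constant $C$ depends also on $d,\sigma,M_q(f_0)$.

Beyond Lipschitz and moment estimates for $Q$, his proof has four parts.

1. A coupling lemma [1, Lemma 3.1] realizes an optimal transport plan as a measurable function of the particles, their weights and a uniform random variable. It relies on a measurable selection theorem and on randomization of kernels.
2. An auxiliary system of independent particles is built from this coupling. It is compared with the algorithm using Kantorovich–Rubinstein duality and a Grönwall argument.
3. The rate for independent samples is quoted from Fournier and Guillin [10].
4. The Euler scheme followed by the auxiliary particles is compared with (2) by a second Grönwall argument.

The coupling method comes from Fournier–Mischler [11], Cortez–Fontbona [4] and Borghi–Pareschi [3]. The recent sequel [2], on replicator–mutator systems, uses the same coupling lemma. I know of no other proof of Borghi's theorem.

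Other methods have been used for related models. Journel and Monmarché [12] use couplings on the $N$-particle space for a resampling scheme on the torus. Norris [14] treats Kac's model by multiscale estimates on a martingale measure. Vuckovic [16, §2.2], following Del Moral [5], gives a coupling-free bound for nonlinear Markov chains that adds one sampling error per step. Over $T/\tau$ steps, a bound of that form has order $\varepsilon(N)/\tau$, so it does not give (B).

### 1.3 What is new

The main contribution is a short proof of the following comparison, which replaces parts 1, 2 and 4 above. Put
$$
L=\frac{2\,(2\overline F+\operatorname{Lip}F)}{\underline F}.
$$

**Theorem 1.** *Let $f$ be any solution of (2), and let $\eta=\sup_{t\le T}\eta_N(f_t)$. Whenever $n\tau\le T$,*
$$
\big|e_n-\eta_N(f_{n\tau})\big|\le\big(e^{Ln\tau}-1\big)(\eta+\tau).
$$

Inserting the rate for independent samples gives Borghi's theorem. Let $q_*=1$ if $d=1$, and $q_*=d/(d-1)$ if $d\ge2$. Let $\theta=1/\max(d,2)$.

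**Theorem 2.** *Let $q>q_*$ and suppose $b:=\mathbb E|\sigma\xi|^q<\infty$. Let $f$ solve (2), with $\sup_{t\le T}M_q(f_t)<\infty$. Then*
$$
\max_{n\tau\le T}e_n\le C\varepsilon(N)+CTe^{C'T}\big(\varepsilon(N)+\tau\big).\tag{3}
$$
*Here $C'=L+3^q\,\overline F/\underline F$, and $C$ depends only on $C',d,q,b,M_q(f_0)$. If $q=q_*$, the same holds with $\varepsilon(N)$ replaced by $\varepsilon(N)\log^\theta(1+N)$.*

For Gaussian mutation, $b$ depends only on $\sigma,d,q$. The constants therefore have the same dependence as in (B). Theorem 2 departs from the printed statement (B) in two boundary cases, and Section 4 shows that (B) is false in both.

* **Small $T$.** The term $C\varepsilon(N)$ is the sampling error at time zero, which (B) omits. For $T\ge1$, or for $T$ above any fixed positive number, it is absorbed by the second term and (3) is exactly (B).
* **The endpoint $d\ge3$, $q=d/(d-1)$.** This exponent is allowed in [1] but excluded in [10, Theorem 1], which [1] quotes. A logarithmic loss is unavoidable there.

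Both appear to be slips in the statement. The analogous theorem in [3] has a prefactor of the form $1+Te^{C'T}$ and a strict inequality on $q$.

The proofs of Theorems 1 and 2 quote no result from [1] or from the other references. Their ingredients are classical. Lemma 3 is Lindeberg's device of replacing one factor at a time [13], and it is the dual form of the subadditivity of $W_1$ on product measures. Comparing laws on product spaces coordinate by coordinate goes back to Dobrushin [7]. Lemma 4 is the stability estimate of [1], proved here with a standard centering identity (see [5] and [2]). Lemma 5 follows the dyadic method of [8, 6, 10].

## 2. Proof of Theorem 1

Let $\rho(x,y)=\min(|x-y|,1)$. Write $\mathcal L_k(a)$ for the set of functions $H:(\mathbb R^d)^k\to\mathbb R$ such that
$$
|H(x)-H(y)|\le a\sum_{i=1}^k\rho(x^i,y^i).
$$
Such functions are bounded and continuous. Up to additive constants, $\mathcal L_1(1)$ is exactly the class of test functions that defines $\|\cdot\|$. So, for probability measures $\mu$ and $\nu$,
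$$
\|\mu-\nu\|=\sup_{\phi\in\mathcal L_1(1)}|\langle\phi,\mu-\nu\rangle|\le1,
\qquad\text{and}\qquad\|\delta_x-\delta_y\|\le\rho(x,y).\tag{4}
$$

**Lemma 3.** *If $H\in\mathcal L_k(a)$ and $\mu_i,\nu_i$ are probability measures, then*
$$
\Big|\Big\langle H,\ \bigotimes_{i=1}^k\mu_i-\bigotimes_{i=1}^k\nu_i\Big\rangle\Big|\le a\sum_{i=1}^k\|\mu_i-\nu_i\|.
$$

*Proof.* Replace $\mu_i$ by $\nu_i$, one index at a time. The $i$-th replacement changes the integral by $\langle h_i,\nu_i-\mu_i\rangle$, where $h_i$ is an average of $H$ over the other $k-1$ variables. Hence $h_i\in\mathcal L_1(a)$, and (4) applies. ∎

**Lemma 4.** *For all probability measures $\mu$ and $\nu$, we have $\|Q\mu-Q\nu\|\le L\|\mu-\nu\|$.*

*Proof.* Let $\phi\in\mathcal L_1(1)$, $c=\langle\phi,S\nu\rangle$ and $\psi=F\cdot(\phi-c)$. Since $|\phi-c|\le1$,
$$
|\psi(x)-\psi(y)|\le\overline F\rho(x,y)+|F(x)-F(y)|\le(2\overline F+\operatorname{Lip}F)\,\rho(x,y).
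$$
Since $\langle\psi,\nu\rangle=0$, we have $\langle\phi,S\mu-S\nu\rangle=\langle\psi,\mu-\nu\rangle/\langle F,\mu\rangle$. Therefore $\|S\mu-S\nu\|\le\frac L2\|\mu-\nu\|$.

Because $\gamma\in[0,1]^d$, the function $H(x,y)=\mathbb E\,\phi\big((1-\gamma)\odot x+\gamma\odot y+\sigma\xi\big)$ lies in $\mathcal L_2(1)$. By Lemma 3,
$$
\langle\phi,Q\mu-Q\nu\rangle=\langle H,(S\mu)^{\otimes2}-(S\nu)^{\otimes2}\rangle\le2\|S\mu-S\nu\|\le L\|\mu-\nu\|.\qquad∎
$$

**Proof of Theorem 1.** By (2) and (4), $\|f_u-f_t\|\le|u-t|$. Using (2) again, together with Lemma 4 and $L\ge1$, we get
$$
\|f_{t+\tau}-(1-\tau)f_t-\tau Qf_t\|\le\int_t^{t+\tau}(L+1)(u-t)\,du\le L\tau^2.\tag{5}
$$

We compare the law of the whole population with a product law. Define
$$
\Delta_n=\sup_{H\in\mathcal L_N(1/N)}\big|\mathbb EH(X_n)-\langle H,f_{n\tau}^{\otimes N}\rangle\big|.
$$
Then $\Delta_0=0$. By (4), the function $x\mapsto\|m(x)-f_{n\tau}\|$ lies in $\mathcal L_N(1/N)$, so
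$$
|e_n-\eta_N(f_{n\tau})|\le\Delta_n.\tag{6}
$$

Suppose $(n+1)\tau\le T$ and write $g=f_{n\tau}$. Given $H\in\mathcal L_N(1/N)$, put
$$
\widetilde H(x)=\Big\langle H,\ \bigotimes_{i=1}^N\big((1-\tau)\delta_{x^i}+\tau Qg\big)\Big\rangle.
$$
This is the mean of $H$ after one step from $x$, if offspring are drawn from $Qg$ instead of $Qm(x)$. We apply Lemma 3 three times.

**(i)** Each factor in (1) differs from the corresponding factor above by $\tau(Qm(x)-Qg)$. By Lemmas 3 and 4,
$$
\big|\mathbb EH(X_{n+1})-\mathbb E\widetilde H(X_n)\big|\le\tau\,\mathbb E\|Qm(X_n)-Qg\|\le L\tau e_n.
$$

**(ii)** Changing $x$ to $y$ changes the $i$-th factor in $\widetilde H$ by $(1-\tau)(\delta_{y^i}-\delta_{x^i})$. By Lemma 3 and (4), $\widetilde H\in\mathcal L_N(1/N)$. Hence
$$
\big|\mathbb E\widetilde H(X_n)-\langle\widetilde H,g^{\otimes N}\rangle\big|\le\Delta_n.
$$

**(iii)** By Fubini's theorem, $\langle\widetilde H,g^{\otimes N}\rangle=\langle H,((1-\tau)g+\tau Qg)^{\otimes N}\rangle$. By Lemma 3 and (5),
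$$
\big|\langle\widetilde H,g^{\otimes N}\rangle-\langle H,f_{(n+1)\tau}^{\otimes N}\rangle\big|\le L\tau^2.
$$

Add the three bounds and take the supremum over $H$. Since $e_n\le\Delta_n+\eta$ by (6),
$$
\Delta_{n+1}\le\Delta_n+L\tau\,(\Delta_n+\eta+\tau).
$$
So $\Delta_n+\eta+\tau$ grows by a factor of at most $1+L\tau$ at each step. Thus $\Delta_n\le(e^{Ln\tau}-1)(\eta+\tau)$, and (6) finishes the proof. ∎

## 3. Proof of Theorem 2

It remains to bound $\eta$, and the algorithm plays no further role. We need the rate for independent samples. Any proof of Theorem 2 must contain this rate, since it is the case $n=0$. In [1] it is quoted from [10]. We prove it in the Appendix, for completeness and to cover the endpoint.

**Lemma 5.** *If $q>q_*$, then every probability measure $\mu$ satisfies $\eta_N(\mu)\le C_{d,q}\,(1+M_q(\mu))\,\varepsilon(N)$. If $q=q_*$, the same holds with an extra factor $\log^\theta(1+N)$.*

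**Proof of Theorem 2.** Put $A=3^q\,\overline F/\underline F$. An offspring has norm at most $|Y|+|Y'|+|\sigma\xi|$, and $S\mu\le(\overline F/\underline F)\mu$. Hence
$$
M_q(Q\mu)\le3^{q-1}\big(2M_q(S\mu)+b\big)\le A\,(M_q(\mu)+b).\tag{7}
$$
Apply (2) to $\min(|x|^q,R)$, drop the negative term and let $R\to\infty$. The bounded function $v(t)=M_q(f_t)+b$ then satisfies $v(t)\le v(0)+A\int_0^tv$. By Grönwall's inequality, $v(t)\le v(0)e^{At}$.

Lemma 5 now gives $\eta\le Ke^{AT}\varepsilon(N)$, where $K=C_{d,q}(1+v(0))$. Since $C'=L+A$, Theorem 1 yields
$$
e_n\le e^{LT}\eta+(e^{LT}-1)\tau\le Ke^{C'T}\varepsilon(N)+(e^{LT}-1)\tau.
$$
The inequality $e^z\le1+ze^z$ turns this into (3), with $C=(K+1)C'$. For $q=q_*$, use the second statement of Lemma 5 instead. ∎

## 4. The two corrections are necessary

This section is not used in the proofs above. Both counterexamples involve only $e_0=\eta_N(f_0)$, which is part of the maximum in (B).

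**Small $T$.** Take $f_0$ Gaussian and fix $N$ and $\tau$. The left side of (B) is at least $\eta_N(f_0)>0$. The right side tends to $0$ as $T\to0$.

**The endpoint.** Let $d\ge3$, $q=d/(d-1)$ and $1<a<q$. Let $f_0$ have a density $h$ proportional to
$$
(2+|x|)^{-d-q}\log^{-a}(2+|x|).
$$
Since $a>1$, we have $M_q(f_0)<\infty$. We claim that for some $c>0$ and all large $N$,
$$
\eta_N(f_0)\ge c\,N^{-1/d}(\log N)^{1-a/q}.\tag{8}
$$

The density varies by a bounded factor on unit balls. So there is a constant $D$ such that a ball of centre $x$ and radius $r\le1$ has $f_0$-mass at most $Dh(x)r^d$. Put
$$
r(x)=(2DNh(x))^{-1/d},\qquad R=N^{1/(2d+2q)}.
$$
For large $N$, we have $r(x)\le1$ whenever $|x|\le R$.

The random function $\phi(x)=\min_i\rho(x,X_0^i)$ lies in $\mathcal L_1(1)$ and vanishes on the sample. By (4), $\|m(X_0)-f_0\|\ge\int\phi h\,dx$. For $|x|\le R$, a union bound gives
$$
\mathbb P\big(\phi(x)<r(x)\big)\le NDh(x)r(x)^d=\tfrac12.
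$$
Therefore
$$
\eta_N(f_0)\ge\frac12\int_{|x|\le R}r(x)h(x)\,dx=\frac{(2DN)^{-1/d}}2\int_{|x|\le R}h(x)^{1/q}\,dx.
$$
Since $(d+q)/q=d$, the last integrand is a constant times $(2+|x|)^{-d}\log^{-a/q}(2+|x|)$. Integrating gives (8).

Thus (B) fails at the endpoint. As $a\downarrow1$, the exponent $1-a/q$ tends to $1/d=\theta$. So, for $d\ge3$, the power of the logarithm in Theorem 2 cannot be lowered.

**These initial data admit solutions.** Suppose $M_q(f_0)$ and $b$ are finite. Starting from the constant curve $f_0$, iterate the map
$$
(\Gamma f)_t=e^{-t}f_0+\int_0^te^{-(t-s)}Qf_s\,ds.
$$
The bounded Lipschitz distance on probability measures on $\mathbb R^d$ is complete and metrizes weak convergence [9, Chapter 11]. By Lemma 4, these Picard iterates converge uniformly on $[0,T]$ to a fixed point, which solves (2).

The bound $M_q(f_t)+b\le(M_q(f_0)+b)e^{At}$ is preserved by $\Gamma$, by (7), and it is preserved under weak limits. The identity $f=\Gamma f$ then shows that $t\mapsto M_q(f_t)$ is continuous. Weak continuity together with continuity of $M_q$ is continuity in $W_q$ [15, Theorem 6.9]. So both examples satisfy all the hypotheses of [1].

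## Appendix. Proof of Lemma 5

Here $C$ denotes constants that depend only on $d$ and $q$. Let $Z\sim\mu^{\otimes N}$ and $\lambda=m(Z)-\mu$. Let $\mathcal D_j$ be the partition of $\mathbb R^d$ into the cubes $2^{-j}(k+[0,1)^d)$, $k\in\mathbb Z^d$.

Take $\phi$ with $\operatorname{Lip}\phi\le1$ and $|\phi|\le\frac12$, and put $\phi_j(x)=\phi(2^{-j}\lfloor2^jx\rfloor)$. Then $|\phi_0|\le\frac12$ and $\phi_j\to\phi$ uniformly. Moreover $\phi_j-\phi_{j-1}$ is constant on each cube of $\mathcal D_j$ and bounded by $\sqrt d\,2^{-j}$. Telescoping gives
$$
\|\lambda\|\le\sqrt d\,\sum_{j\ge0}2^{-j}\sum_{I\in\mathcal D_j}|\lambda(I)|.
$$

The number of sample points in $I$ is binomial, so $\mathbb E|\lambda(I)|\le2\min\{\mu(I),\sqrt{\mu(I)/N}\}$. Put $p_k=\mu(k+[0,1)^d)$. Applying Cauchy–Schwarz to the $2^{jd}$ cubes of $\mathcal D_j$ inside each unit cube gives
$$
\eta_N(\mu)\le2\sqrt d\sum_{k\in\mathbb Z^d}B(p_k),\qquad
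B(p):=\sum_{j\ge0}2^{-j}\min\Big\{p,\sqrt{2^{jd}p/N}\Big\}\le2p.
$$

We claim that $B(p)\le Cp^{1-\theta}\varepsilon(N)$ for $0\le p\le1$. Note that $N^{-\theta}\le2\varepsilon(N)$. If $Np<1$, the claim follows from $p\le p^{1-\theta}N^{-\theta}$. If $Np\ge1$, the terms with $2^{jd}>Np$ total at most $2p(Np)^{-1/d}\le2p^{1-\theta}N^{-\theta}$. The remaining terms total at most
$$
\sqrt{p/N}\sum_{j\ge0:\ 2^{jd}\le Np}2^{j(d/2-1)}.
$$
This geometric sum is at most $C$ if $d=1$, at most $C\log(1+N)$ if $d=2$, and at most $C(Np)^{1/2-1/d}$ if $d\ge3$. The claim follows in each case.

Finally, $(1-\theta)/\theta=d/q_*$, so Hölder's inequality gives
$$
\sum_kp_k^{1-\theta}\le\Big(\sum_kp_k(1+|k|)^q\Big)^{1-\theta}\Big(\sum_k(1+|k|)^{-dq/q_*}\Big)^{\theta}.
$$
The first factor is at most $C(1+M_q(\mu))$. The second is finite when $q>q_*$. This proves the first statement.

If $q=q_*$, apply Hölder's inequality only to the indices with $|k|\le N$. The second factor is then at most $C\log^\theta(1+N)$. By Markov's inequality and $q\ge1$, the other indices contribute at most
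$$
\sum_{|k|>N}B(p_k)\le2\sum_{|k|>N}p_k\le\frac{C\,(1+M_q(\mu))}{N}.
$$
This proves the second statement. ∎
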